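\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{H\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rset}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\PE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\ts}{\theta_\star}
\newcommand{\ms}{\mu_\star}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{tv}}}
\newcommand{\G}{\mathcal G}
\newcommand{\rmd}{\mathrm d}

\title{On the price of tractability in Bayesian and quasi-Bayesian\\ inference of binary graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

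\begin{document}
\maketitle

\begin{abstract}
We study how much accuracy must be lost when the intractable likelihood of a binary graphical model on $p$ nodes is replaced by a procedure that runs in polynomial time. The answer changes abruptly when the width $\lambda$ of the model crosses $1$. Take $n=p^a$ observations, with $a\geq 30$. For $\lambda<1$, one can attain the Cram\'er--Rao bound, and sample the exact posterior distribution under a continuous prior, in polynomial time. For $\lambda>1$, under a standard cryptographic assumption (SXDH), every polynomial-time estimator exceeds the Cram\'er--Rao bound by a factor of order $p$ on some linear functional, even on graphs of bounded degree. We show that the pseudo-likelihood never loses more than this factor. Its worst-case efficiency is therefore optimal among all tractable methods, up to a constant. Under the same assumption, every polynomial-time sampler is at total variation distance $1-o(1)$ from the exact posterior distribution, for data drawn from some model of width $\lambda$. For spike-and-slab priors this holds for every $a>0$, and so also in the high-dimensional regime $n\ll p$.
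\end{abstract}

\section{Introduction}\label{sec:intro}
Let $Z=(Z_1,\ldots,Z_n)$ be independent draws from the binary graphical model (or Ising model) on $\{-1,1\}^p$,
\begin{equation}\label{ising}
f_\theta(x)=\frac1{\mathcal Z_\theta}\exp\Big(\sum_i\theta_ix_i+\sum_{i<j}\theta_{ij}x_ix_j\Big)=\frac{e^{\ps{\theta}{T(x)}}}{\mathcal Z_\theta},\qquad\theta\in\rset^d,\quad d=\frac{p(p+1)}2 .
\end{equation}
A prior $\Pi$ on $\rset^d$ gives the posterior distribution
\begin{equation}\label{post}
\Pi_n(\rmd\theta\vert Z)\propto\prod_{l=1}^nf_\theta(Z_l)\,\Pi(\rmd\theta).
\end{equation}
This distribution involves $\mathcal Z_\theta$, a sum of $2^p$ terms, and is called doubly intractable. The quasi-Bayesian approach (\cite{ch03}) replaces $f_\theta$ by a function that can be computed. With the pseudo-likelihood of \cite{besag75} one obtains the quasi-posterior distribution
\begin{equation}\label{qpost}
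\check\Pi_n(\rmd\theta\vert Z)\propto\prod_{l=1}^nq_\theta(Z_l)\,\Pi(\rmd\theta),\qquad q_\theta(x)=\prod_{i=1}^pf_\theta(x_i\vert x_{-i}).
\end{equation}
Atchad\'e \cite{atchade17} showed that quasi-posterior distributions of this kind contract towards the true parameter in high dimensions.

The substitution has a cost. The pseudo-likelihood is in general not efficient (\cite{besag77}), and neither are composite likelihoods or score matching (\cite{varin11,khr23}). For this reason a large literature seeks to compute the exact maximum likelihood estimator (\cite{geyer92}) or to sample from (\ref{post}) itself (\cite{moller06,murray06,lyne15}). These algorithms rely on simulating from $f_\theta$, which can take exponential time. It is natural to ask whether some other algorithm could avoid both the loss of efficiency and the exponential time.

The known hardness results do not settle this question. It is hard to approximate $\mathcal Z_\theta$ (\cite{sly10,slysun14}), and to recover $\theta$ from the mean of $T$ (\cite{bgs14,montanari15}). But a statistician holds samples from the model, and samples help a great deal: they allow $\theta$ to be learned in polynomial time in models for which both of these problems are hard (\cite{vmlc16,km17,wsd19}). Similarly, \cite{pabbaraju23} exhibits a family whose likelihood is hard to evaluate, but does not exclude that some other fast estimator is efficient. The goal of this paper is to determine how much efficiency is lost by the best polynomial-time procedure, when the data do come from the model.

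We work over the class of models of width at most $\lambda$,
\[
\Theta_\lambda=\Big\{\theta\in\rset^d:\ |\theta_i|+\sum_{j\neq i}|\theta_{ij}|\leq\lambda\ \text{ for all }i\Big\},
\]
with $n$ a power of $p$. We measure the inefficiency of an estimator by the largest ratio $\kappa$ of its mean squared error to the Cram\'er--Rao bound, over all $\ts\in\Theta_\lambda$ and all linear functionals. When $n$ is a large enough power of $p$, the maximum likelihood estimator has $\kappa\to1$. We show (Theorem \ref{thm:eff}) that the smallest inefficiency attainable in polynomial time is
\[
1+o(1)\quad\text{if }\lambda<1,\qquad\qquad\text{of exact order }p\quad\text{if }\lambda>1 .
\]
The lower bound for $\lambda>1$ is our main result. It rests on a standard cryptographic assumption, and it holds on graphs of bounded degree, even when all but one scalar parameter are revealed (Theorem \ref{thm:main}). The matching upper bound is unconditional, and is attained by the pseudo-likelihood. To our knowledge, this is the first proof that no polynomial-time estimator of the Ising model is asymptotically efficient, and the first proof that the pseudo-likelihood has the best worst-case efficiency among tractable methods.

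We then turn to Bayesian inference. For $\lambda>1$ we show (Theorem \ref{thm:bayes}) that no polynomial-time algorithm can produce even a rough approximation of (\ref{post}). This applies to the spike-and-slab priors used in \cite{atchade17}, with a fixed slab, and to $n=p^a$ for every $a>0$. In the worst case, the passage from (\ref{post}) to some quasi-posterior distribution therefore cannot be avoided.

The mechanism is as follows. When a model has two macroscopic phases, their observed frequencies carry about $p$ times more information on the external field than the fluctuations inside a phase. To use this information one must know the ratio of the partition functions of the two phases. We build models in which this ratio is the cardinality of a set whose members are easy to recognize, but whose cardinality stays hidden from anyone who sees polynomially many random members.

Several ingredients come from earlier work. Representing a Boolean variable by the phase of a large subsystem goes back to \cite{sly10,slysun14}, and was used in \cite{bezakova20} to show that testing an Ising model from samples is hard. The closest construction is that of Risteski and Vuong \cite{rv26}, who place a cryptographic circuit inside mean-field blocks to show that generating new samples from old ones is hard. That result says nothing on the accuracy of estimators. Here the quantity to be hidden is the relative weight of two phases, and it has to be hidden at the fine scale $\sqrt{p/n}$. Our sets of hidden size are derived from the subspace-hiding technique of pairing-based cryptography (\cite{ot09,cllww12}).

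The results have limits. The lower bounds are conditional, as they must be at present (Remark \ref{rem:np}). They concern specially built models, and we do not claim that the loss occurs in a given application. We leave open the case $\lambda=1$, and we have not tried to lower the exponent $30$.

Section \ref{sec:main} states the basic lower bound. Sections \ref{sec:eff} and \ref{sec:bayes} apply it to estimation and to Bayesian inference, and give the matching positive results. All proofs are in Section \ref{sec:proofs}.

\subsection{Notation}
We call the $\theta_i$ the fields and the $\theta_{ij}=\theta_{ji}$ the couplings. The graph of $\theta$ joins $i$ and $j$ when $\theta_{ij}\neq0$. The Fisher information is $I_\theta=\Cov_\theta(T)$, and we write $I$ for $I_{\ts}$. The norms $\|\cdot\|_0$, $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ are the usual ones, $\|\cdot\|_{\mathsf F}$ is the Frobenius norm, and $\tv{\cdot}\in[0,1]$ is the total variation distance. For a matrix $K$ we write $K(u)=\ps{u}{Ku}$. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on $\lambda$ and, where relevant, on $a$ and on the constants of the prior.

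A \emph{procedure} is a Boolean circuit that receives its input and independent fair bits. Its size is its number of gates. A polynomial-time algorithm gives procedures of polynomial size, so our lower bounds apply to it. Our upper bounds are attained by ordinary algorithms. Real numbers are read and written to $p$ binary places. A continuous distribution counts as sampled in polynomial time if its rounding is, with an error $o(1)$ in total variation.

\section{A lower bound for polynomial-time procedures}\label{sec:main}
Two sequences of distributions, indexed by an integer $k$, are \emph{indistinguishable} if for every sequence of circuits of size polynomial in $k$ the two acceptance probabilities differ by $o(k^{-j})$ for all $j$. A circuit can store any fixed string. Hence this property persists if the circuit also receives an auxiliary random string of polynomial length, with an arbitrary distribution, independent of its input.

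A \emph{bilinear group} $\Gamma$ consists of three cyclic groups $G_1,G_2,G_3$ of the same prime order $q$, generators $g_1,g_2$ of the first two, and a non-degenerate bilinear map $\mathsf e:G_1\times G_2\to G_3$. Elements have unique binary encodings. Membership, the group operations and $\mathsf e$ are computable from the description of $\Gamma$ in time polynomial in $\log q$. For a vector or matrix $z$ over $\mathbb F_q$ we write $[z]_i$ for $g_i^{z}$, taken entry by entry.

\begin{assumption}\label{H1}
For each $k$ there is a distribution on bilinear groups $\Gamma$ of order $q\in[2^{k-1},2^k]$, with descriptions of length polynomial in $k$, such that the following holds.
\begin{enumerate}
\item[(a)] For $i=1,2$, and $x,y,z$ independent and uniform on $\mathbb F_q$, the distributions of $(\Gamma,[x,y,xy]_i)$ and $(\Gamma,[x,y,z]_i)$ are indistinguishable.
\item[(b)] For every $j$ there is a $j'$ such that, for $k$ large, each subinterval of $[2^{k-1},2^k]$ of length $2^kk^{-j}$ contains $q$ with probability at least $k^{-j'}$.
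\end{enumerate}
\end{assumption}

\begin{remark}
Part (a) is the symmetric external Diffie--Hellman assumption (SXDH), on which much of pairing-based cryptography rests (\cite{gs08,cllww12}). Part (b) is not a hardness assumption. It only asks that the order can be placed in a prescribed range. The Cocks--Pinch construction, for instance, starts from a prime order chosen by the user (\cite{fst10}).
\end{remark}

We begin with a one-parameter problem. Let $w\in\rset^d$ have all fields equal to $1/p$ and all couplings equal to $0$, so that
\[
U(x)=\ps{w}{T(x)}=\frac1p\sum_{i=1}^px_i
\]
is the mean spin. The data are drawn from $f_{\ts}$ with $\ts=\theta_0+h_\star w$. The vector $\theta_0$ is known, and the total external field $h_\star$ is to be estimated.

\begin{theorem}\label{thm:main}
Assume H\ref{H1}, and let $\lambda>1$ and $\eta\in(0,1)$. There are positive constants $\Delta_0,c_0$ that depend only on $\lambda$, and $c_\eta$ that depends only on $\lambda$ and $\eta$, with the following property. For every $\alpha<\infty$, all $p$ large enough and all $n\in[p,p^\alpha]$, there is a distribution on pairs $(\theta_0,h_\star)$ for which these statements hold.
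\begin{enumerate}
\item Almost surely, $\ts=\theta_0+h_\star w$ belongs to $\Theta_\lambda$, its graph has maximum degree at most $\Delta_0$, its fields satisfy $|\theta_{\star i}|\geq1/(2p)$, and
\[
\Var_{\ts}(U)\geq c_0 .
\]
\item Every procedure $\hat h=\hat h(\theta_0,Z)$ of size at most $p^\alpha$ satisfies
\[
\PP\Big(|\hat h-h_\star|\leq c_\eta\sqrt{\frac pn}\,\Big)\leq\eta ,
\]
where the probability is over the pair, the data, and the random bits.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:proof:main}.
\end{proof}

Part (1) says that the Fisher information on $h$ is at least $c_0$. Since $|U|\leq1$, it is also at least $c_0e^{-2|h-h_\star|}$ at any other value $h$. The maximum likelihood estimator matches the mean of $U$ to its empirical mean, and therefore has an error of order $1/\sqrt n$. By Part (2), every polynomial-time estimator has an error $\sqrt p$ times larger. This gap does not close at any polynomial sample size.

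\section{Efficient estimation of binary graphical models}\label{sec:eff}
We now let all of $\theta$ be unknown, and take $n=\lceil p^a\rceil$ for a fixed $a$. The inefficiency of an estimator $\hat\theta$ is
\[
\kappa(\hat\theta)=\sup_{\ts\in\Theta_\lambda}\ \sup_{v\neq0}\ \frac{n\,\PE_{\ts}\ps{v}{\hat\theta-\ts}^2}{\ps{v}{I^{-1}v}} .
\]
Let $\hat\theta_{\rm ML}$ and $\hat\theta_{\rm PL}$ maximize the likelihood and the pseudo-likelihood over $[-2\lambda,2\lambda]^d$. The second is a concave program, which can be solved in polynomial time.

\begin{theorem}\label{thm:eff}
Let $\lambda>0$ and $a\geq30$. As $p\to\infty$, the following statements hold.
\begin{enumerate}
\item $\kappa(\hat\theta_{\rm ML})\to1$.
\item $\kappa(\hat\theta_{\rm PL})\leq Cp$.
\item If $\lambda<1$, there is a polynomial-time estimator with $\kappa\to1$.
\item If $\lambda>1$ and H\ref{H1} holds, there is a constant $c>0$, depending only on $\lambda$, such that every estimator of polynomial size satisfies $\kappa(\hat\theta)\geq cp$ for all large $p$. This remains true if the supremum is restricted to graphs of maximum degree $\Delta_0$.
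\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:proof:eff}.
\end{proof}

Parts (1) and (3) are classical in substance. The estimator in (3) is a Newton step from $\hat\theta_{\rm PL}$, computed by Monte Carlo as in \cite{geyer92}. Part (2) should be compared with \cite{khr23}, where the loss of the pseudo-likelihood is bounded through a functional inequality for $f_{\ts}$. For $\lambda>1$ the constant in such an inequality can be exponentially large in $p$, while (2) shows that the loss is never more than linear. By Part (4), no tractable method can improve on this order.

\begin{remark}\label{rem:np}
Part (4) cannot be proved without an unproven assumption. If $\mathsf{NP}\subseteq\mathsf{BPP}$, then every Ising model can be sampled in polynomial time (\cite{jvv86}), and the proof of Part (3) applies to every $\lambda$.
\end{remark}

\section{Exact and quasi-Bayesian inference}\label{sec:bayes}
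Fix $\rho>0$. We consider two priors. Under the \emph{Laplace prior}, the $d$ coordinates are independent with density $(\rho/2)e^{-\rho|t|}$. The second prior is the spike-and-slab prior of \cite{csv15,atchade17}.

\begin{assumption}\label{H2}
Under $\Pi$, the number $s$ of non-zero coordinates has a distribution $\{g_s\}$ with
\[
c_1d^{-c_3}g_{s-1}\leq g_s\leq c_2d^{-c_4}g_{s-1},\qquad1\leq s\leq d,
\]
for positive constants $c_1,\ldots,c_4$. Given $s$, their positions are uniformly distributed, and their values are independent with density $(\rho/2)e^{-\rho|t|}$.
\end{assumption}

We first record what can be achieved in polynomial time.

\begin{theorem}\label{thm:pos}
Let $a\geq30$ and let $\Pi$ be the Laplace prior. The following statements hold uniformly over $\ts\in\Theta_\lambda$, as $p\to\infty$.
\begin{enumerate}
\item For every $\lambda$, and uniformly over $v\neq0$ and $t>0$,
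\[
\PE\Big[\check\Pi_n\Big(\Big\{\theta:\ |\ps{v}{\theta-\ts}|>t\sqrt{p\,\ps{v}{I^{-1}v}/n}\Big\}\Big\vert Z\Big)\Big]\leq\frac C{t^2}+o(1).
\]
\item If $\lambda<1$, there is a polynomial-time algorithm whose output distribution $Q(\cdot\vert Z)$ satisfies $\PE\tv{Q(\cdot\vert Z)-\Pi_n(\cdot\vert Z)}\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:proof:eff}.
\end{proof}

For $\lambda>1$ the second statement fails completely. We set $\bar p=\min(p,\lfloor n^{1/30}\rfloor)$.

\begin{theorem}\label{thm:bayes}
Assume H\ref{H1}, and let $\lambda>1$ and $\eta\in(0,1)$. Suppose either that $a>0$ and $\Pi$ satisfies H\ref{H2}, or that $a\geq30$ and $\Pi$ is the Laplace prior. There is a constant $c'_\eta>0$ with the following property. Let $Q(\cdot\vert Z)$ be the output distribution of any procedure of polynomial size. For all large $p$ there are $\ts\in\Theta_\lambda$, whose graph has maximum degree at most $\Delta_0$, and $v\in\rset^d$ with $\ps{v}{I^{-1}v}\leq1$, such that the set
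\begin{equation}\label{def:B}
\mathsf B=\Big\{\theta:\ \|\theta-\ts\|_1\leq1,\ \ |\ps{v}{\theta-\ts}|\leq c'_\eta\sqrt{\bar p/n}\Big\}
\end{equation}
satisfies
\[
\PE_{\ts}\big[\Pi_n(\mathsf B\vert Z)\big]\geq1-\eta\qquad\text{and}\qquad\PE_{\ts}\big[Q(\mathsf B\vert Z)\big]\leq\eta .
\]
In particular $\sup_{\ts\in\Theta_\lambda}\PE_{\ts}\tv{Q(\cdot\vert Z)-\Pi_n(\cdot\vert Z)}\to1$.
\end{theorem}
\begin{proof}
See Section \ref{sec:proof:bayes}.
\end{proof}

The theorem covers every algorithm with a polynomial running time, whether it uses auxiliary variables, pseudo-marginal estimates, approximate Bayesian computation or a variational family. The data are drawn from the model, and the proof shows that the exact posterior distribution contracts around $\ts$. When $a\geq30$ we have $\bar p=p$. A consistent quasi-posterior distribution that can be sampled in polynomial time must then miss the truth by an amount of order $\sqrt p$ standard errors, in some direction and for some $\ts$. By Theorem \ref{thm:pos}-Part (1), the quasi-posterior distribution (\ref{qpost}) misses it by no more than that order.

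\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof:main}
The proof has four parts. We construct sets of hidden size, then bounded-degree ferromagnets with two well-concentrated phases. We combine them into one model, and finally show that its samples can be simulated without knowing $h_\star$.

\subsubsection{On sets of hidden size}
Fix an integer $R$. Let $\epsilon>0$ be such that $(2R+1)\epsilon\leq\log2$ and $1/\epsilon$ is bounded by a polynomial in $k$. Set $\ell_0=(k-1)\log2$. Draw independent groups $\Gamma_1,\ldots,\Gamma_R$ as in H\ref{H1}, with the order $q_j$ of $\Gamma_j$ conditioned on
\begin{equation}\label{orders}
\log q_j-\ell_0\in[2j\epsilon,(2j+1)\epsilon].
\end{equation}
In \emph{mode} $b\in\{1,\ldots,R\}$, draw $A_j\in\mathbb F_{q_j}^{2\times3}$ uniformly among the matrices of rank one if $j=b$, and of rank two otherwise. The \emph{key} is $(\Gamma_j,[A_j]_1)_{j\leq R}$. Define
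\begin{equation}\label{sizeS}
\mathcal S=\prod_{j=1}^R\big\{[z]_2:\ z\in\mathbb F_{q_j}^3,\ A_jz=0\big\},\qquad\text{so that}\qquad\log|\mathcal S|=\sum_{j=1}^R\log q_j+\log q_b .
\end{equation}
Membership in $\mathcal S$ can be tested from the key in polynomial time. Indeed a row $(a_1,a_2,a_3)$ of $A_j$ is orthogonal to $z$ exactly when $\prod_{l}\mathsf e([a_l]_1,[z_l]_2)=1$.

\begin{lemma}\label{lem:hidden}
Let $J$ be bounded by a polynomial in $k$. The joint distributions of the key and of $J$ independent uniform elements of $\mathcal S$, in any two modes, are indistinguishable.
\end{lemma}
\begin{proof}
The event (\ref{orders}) can be read off $\Gamma_j$, and has inverse polynomial probability by H\ref{H1}(b). Conditioning on it therefore preserves H\ref{H1}(a). We can change the rank of one matrix at a time, with everything related to the other groups serving as an auxiliary string. So it suffices to treat one group, and to compare rank one with rank two.

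Applying H\ref{H1}(a) to one pair at a time shows that $J$ pairs $[r_l,r_l']_i$ with independent uniform exponents are indistinguishable from $J$ pairs $[r_l,tr_l]_i$ with a common uniform $t$. Let $\mathcal P\subset\mathbb F_q^3$ be a known plane with basis $(b_1,b_2)$. The map $(r,r')\mapsto rb_1+r'b_2$ can be applied in the exponent, and the span of $b_1+tb_2$ is a uniform line of $\mathcal P$, up to $O(1/q)$ in total variation. We obtain:
\begin{quote}
$(*)$ Independent uniform elements of $[\mathcal P]_i$ are indistinguishable from independent uniform elements of $[\mathcal L]_i$, where $\mathcal L$ is a uniformly random line of $\mathcal P$.
\end{quote}
Now let $\mathcal L\subset\mathcal P$ be a uniformly random pair of a line and a plane. For subspaces $X$ and $Y$, let $\mathcal D(X,Y)$ be the distribution of $(\Gamma,[A]_1,[z_1]_2,\ldots,[z_J]_2)$ when the two rows of $A$ are uniform in $X$ and the $z_l$ are uniform in $Y$, all independently. Up to $O(1/q)$, rank one gives $\mathcal D(\mathcal P^\perp,\mathcal P)$ and rank two gives $\mathcal D(\mathcal L^\perp,\mathcal L)$. Both are indistinguishable from $\mathcal D(\mathcal P^\perp,\mathcal L)$. For the first, apply $(*)$ in $G_2$ given $\mathcal P$. For the second, apply $(*)$ in $G_1$ given $\mathcal L$, since $\mathcal P^\perp$ is then a uniform line of the plane $\mathcal L^\perp$.
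\end{proof}

\subsubsection{On ferromagnets with two phases}
Since $\lambda>1$, we can fix an even integer $\Delta$ and $\beta>0$ such that
\[
(\Delta-1)\tanh\beta>1\qquad\text{and}\qquad\Delta\beta<\lambda .
\]
Let $G$ be the $\Delta$-regular multigraph on $N$ vertices given by a uniform perfect matching of the $N\Delta$ half-edges. Set $\omega_G(x)=\exp(\beta\sum_{(i,j)\in G}x_ix_j)$ and $\nu_G=\omega_G/\sum_x\omega_G(x)$.

\begin{lemma}\label{lem:gadget}
There is a constant $\ms\in(0,1)$, and for each $N$ a random variable $\mu\in[-1,1]$, such that
\[
\PP\big(\big||\mu|-\ms\big|>t\big)\leq Ce^{-cNt^2}\quad(t>0),\qquad\text{and}\qquad\PE_G[\nu_G(x)]\leq C\,\PE\Big[\prod_{i=1}^N\frac{1+\mu x_i}2\Big]\quad\text{for all }x.
\]
\end{lemma}
\begin{proof}
For $x=\pm1$ and $|\varphi|\leq\pi/2$, set
\[
a_x(\varphi)=\sqrt{\cosh\beta}\,\cos\varphi+x\sqrt{\sinh\beta}\,\sin\varphi,\qquad F=a_+^\Delta+a_-^\Delta,\qquad\mu(\varphi)=\frac{a_+^\Delta-a_-^\Delta}{F}.
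\]
Since $\Delta$ is even, $F$ is positive and even, and $\mu(\cdot)$ is smooth and odd with values in $[-1,1]$.

\emph{The mean weight.} Let $\xi_1,\xi_2$ be independent standard normal variables, and put $\zeta_x=\sqrt{\cosh\beta}\,\xi_1+x\sqrt{\sinh\beta}\,\xi_2$. Then $\PE[\zeta_x\zeta_y]=e^{\beta xy}$. By Wick's formula, $\PE\prod_i\zeta_{x_i}^\Delta=(N\Delta-1)!!\,\PE_G[\omega_G(x)]$. Passing to polar coordinates gives
\begin{equation}\label{annealed}
\PE_G[\omega_G(x)]=\frac{(N\Delta)!!}{(N\Delta-1)!!}\ \frac1\pi\int_{-\pi/2}^{\pi/2}F(\varphi)^N\prod_{i=1}^N\frac{1+\mu(\varphi)x_i}2\,\rmd\varphi .
\end{equation}
The ratio of double factorials is at most $C\sqrt N$.

\emph{The maximum of $F$.} Put $\tau=\tanh\beta$ and $t=\sqrt\tau\tan\varphi$. Then $F$ is proportional to $[(1+t)^\Delta+(1-t)^\Delta]/(\tau+t^2)^{\Delta/2}$, and its derivative in $t$ is a positive smooth multiple of
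\[
(\tau-t)(1+t)^{\Delta-1}-(\tau+t)(1-t)^{\Delta-1}.
\]
For $t\geq1$ this is negative, because $(t+\tau)(t-1)<(t-\tau)(t+1)$. For $t=\tanh u\in(0,1)$ it is a positive smooth multiple of
\[
\chi(u)=\operatorname{artanh}\big(\tau\tanh((\Delta-1)u)\big)-u .
\]
The function $\chi$ is strictly concave on $(0,\infty)$, with $\chi(0)=0$, $\chi'(0)>0$ and $\chi(\infty)=-\infty$. It has a unique positive zero, and this zero is simple. Hence $F$ attains its maximum $F_\star$ exactly at two points $\pm\varphi_\star$, both non-degenerate, and $a_+>a_->0$ at $\varphi_\star$. By compactness,
\begin{equation}\label{Fmax}
F(\varphi)\leq F_\star\,e^{-c(|\varphi|-\varphi_\star)^2},\qquad|\varphi|\leq\pi/2 .
\end{equation}
We set $\ms=\mu(\varphi_\star)\in(0,1)$.

\emph{The partition function.} We claim that $\sum_x\omega_G(x)\geq F_\star^N$ for every $G$. This is the Bethe lower bound (\cite{sww07,ruozzi12}), and we include a short proof along the lines of \cite{bbc23}. Evaluate $a_x$ and its derivative $a_x'$ at $\varphi_\star$. Then $e^{\beta xy}=a_xa_y+a_x'a_y'$. Let $\pi_x=a_x^\Delta/F_\star$ and $y_x=a_x'/a_x$. Expanding the product over the edges gives
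\[
\sum_x\omega_G(x)=F_\star^N\sum_{E\subseteq G}\ \prod_{i=1}^Nr_{\deg_E(i)},\qquad r_l=\pi_+y_+^l+\pi_-y_-^l ,
\]
where $E$ ranges over the sets of edges. Since $F'(\varphi_\star)=0$, we have $r_1=0$. Therefore
\[
r_l=y_-^l\,\pi_-\big[1+(-1)^l(\pi_-/\pi_+)^{l-1}\big].
\]
The bracket is non-negative because $\pi_-<\pi_+$, and the degrees of $E$ have an even sum. So every term is non-negative. The term $E=\emptyset$ equals $1$, which proves the claim.

Now divide (\ref{annealed}) by $F_\star^N$ and use (\ref{Fmax}). The lemma follows with $\mu=\mu(\varphi)$, where $\varphi$ has density proportional to $e^{-cN(|\varphi|-\varphi_\star)^2}$ on $[-\pi/2,\pi/2]$.
\end{proof}

\subsubsection{Construction of the model}
Set $R=\lceil3/\eta\rceil$ and $\epsilon=c_\ast\sqrt{p/n}$. The constant $c_\ast>0$ is fixed below, and is small enough that $(2R+1)\epsilon\leq\min(\log2,\ms)$. Draw a mode $b$ uniformly at random, and a key in that mode.

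\emph{The circuit.} From the key, build a circuit of NAND gates with input $(y_0,\sigma)$. It accepts if $y_0=1$ and $\sigma\in\mathcal S$, or if $y_0=0$ and $\sigma$ is the zero string, and rejects otherwise. After padding, it has exactly $m=m(k)$ wires $y_0,\ldots,y_{m-1}$, where $m(\cdot)$ is a polynomial with $m(k)\geq(R+1)k$. We let $k$ be the largest integer with $m(k)^{28}\leq p$. Then $k$ grows like a power of $p$, so that $n$, $p^\alpha$ and $1/\epsilon$ are bounded by polynomials in $k$.

For bits $y,y',y''$, the integer $yy'+(1-y'')(3-2y-2y')$ is non-negative, and vanishes exactly when $y''=\mathrm{NAND}(y,y')$. Add these penalties over all the gates, add $1-y_{\rm out}$, and pass to the variables $s_j=2y_j-1$. This gives a quadratic function $\mathsf Q$ on $\{-1,1\}^m$ with values in $\{0,1,2,\ldots\}$. Its coefficients are multiples of $1/4$, with absolute sum at most $Cm$. It has $|\mathcal S|$ zeros with $s_0=1$, and one zero with $s_0=-1$.

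Write $s_{jj}=s_j$ and $s_{jl}=s_js_l$ for $j<l$. Put $\Lambda=\sum_j\log q_j+\ell_0$, so that $2\leq\Lambda\leq m$. Define coefficients $B_{jl}$, which depend only on the key, by
\[
\sum_{j\leq l}B_{jl}s_{jl}=\text{constant}-m^2\mathsf Q(s)-\frac\Lambda2s_0 .
\]
Then $\sum|B_{jl}|\leq Cm^3$, and each $B_{jj}$ is either zero or at least $1$ in absolute value.

\emph{The blocks.} Let $L=m^{12}$. Split the $p$ spins into blocks $1,\ldots,m-1$ of size $mL$, and a block $0$ containing the others, of which there are at least $p-\sqrt p$. Place an independent random multigraph on each block, and let $\nu$ be the product of the corresponding measures $\nu_G$. Let $s_j(x)$ be the sign of the sum of the spins in block $j$, a tie being broken by the first spin of the block. The measure $\nu$ is invariant under flipping any block. Hence $s=s(x)$ is uniform under $\nu$, and $\nu(\cdot\vert s)$ is obtained from $\nu(\cdot\vert s=(1,\ldots,1))$ by multiplying block $j$ by $s_j$.

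In block $j$, choose disjoint lists $(i_{jl1},\ldots,i_{jlL})$ of $L$ vertices, one for each $l=0,\ldots,m-1$. Define
\[
Y_{jj}=\frac1{L\ms}\sum_{r=1}^Lx_{i_{jjr}},\qquad Y_{jl}=\frac1{L\ms^2}\sum_{r=1}^Lx_{i_{jlr}}x_{i_{ljr}}\quad(j<l),
\]
and the event
\[
\G=\Big\{\max_{j\leq l}|Y_{jl}-s_{jl}|\leq m^{-4}\Big\}.
\]
Let $\bar x_0$ be the mean spin of block $0$. Apply Lemma \ref{lem:gadget} to the one or two blocks involved in $Y_{jl}$. Given the variables $\mu$ of these blocks, the terms of $Y_{jl}$ are independent, and Hoeffding's inequality applies. Moreover each $s_j$ equals the sign of the corresponding $\mu$ outside an event of probability $Ce^{-cL}$. Since $Lm^{-8}=m^4$, we find that, on average over the multigraphs,
\begin{equation}\label{conc}
\nu(\G^c)\leq Cm^2e^{-cm^4},\qquad\nu\big[(|\bar x_0|-\ms)^2\big]\leq C/p .
\end{equation}
By Markov's inequality we can fix multigraphs for which (\ref{conc}) holds, with a larger $C$. They do not depend on the key. The event $\G$ and the variable $|\bar x_0|$ are invariant under block flips, so (\ref{conc}) also holds under $\nu(\cdot\vert s)$ for every $s$. In particular $W=U-\ms s_0$ satisfies
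\begin{equation}\label{W}
|W|\leq2,\qquad\nu(W^2\vert s)\leq C/p\quad\text{for every }s,
\end{equation}
because $|U-\bar x_0|\leq2/\sqrt p$.

\emph{The parameters.} Define $\theta_0$ and $h_\star=h_b$ by
\[
f_{\theta_0}(x)\propto\nu(x)\exp\Big(\sum_{j\leq l}B_{jl}Y_{jl}(x)+2U(x)\Big),\qquad h_b=-\frac{\log q_b-\ell_0}{2\ms}.
\]
Both $\theta_0$ and the list $(h_1,\ldots,h_R)$ are computed from the key alone. By (\ref{orders}),
\begin{equation}\label{hb}
|h_b|\leq\min(1,CR\epsilon),\qquad|h_b-h_{b'}|\geq\epsilon/2\quad(b\neq b').
\end{equation}
Each spin enters at most one of the $Y_{jl}$, with a coefficient of size at most $Cm^3/L$. So for $p$ large, $\ts=\theta_0+h_bw$ has width at most $\Delta\beta+o(1)\leq\lambda$, and maximum degree at most $\Delta_0=\Delta+1$. Each field equals $(2+h_b)/p\in[1/p,3/p]$ plus a term that is either zero or at least $1/L\geq p^{-1/2}$ in absolute value. Hence each field is at least $1/p$ in absolute value.

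We take for $\theta_0$ its computed value, to $p$ binary places. This rounding, and the rounding in the simulation below, change all probabilities by $O(2^{-p/2})$, and leave the fields at least $1/(2p)$ in absolute value. We do not mention it again.

\subsubsection{Simulation of the data, and end of the proof}
Set $\Xi=\sum_{j\leq l}B_{jl}(Y_{jl}-s_{jl})+2U$. Then $|\Xi|\leq Cm^3$ everywhere, and $|\Xi|\leq3$ on $\G$ for $p$ large. By (\ref{sizeS}) and the choice of $h_b$,
\begin{equation}\label{decomp}
f_{\ts}(x)\propto\nu(x)\exp\Big(-m^2\mathsf Q(s)-\frac{s_0}2\log|\mathcal S|+\Xi(x)+h_bW(x)\Big).
\end{equation}
Let $P_0$ be the following distribution. Draw $s_0$ uniformly, draw $s$ uniformly among the zeros of $\mathsf Q$ with that value of $s_0$, and draw $x$ from $\nu(\cdot\vert s)$. Then $P_0\propto\nu\,\mathbf 1_{\{\mathsf Q=0\}}|\mathcal S|^{-s_0/2}$. Define further
\[
P_1\propto\mathbf 1_\G\,e^{\Xi}P_0,\qquad P_2\propto e^{h_bW}P_1 .
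\]
By (\ref{decomp}), $P_2$ is $f_{\ts}$ conditioned on $\G\cap\{\mathsf Q=0\}$. The right-hand side of (\ref{decomp}) gives mass at least $c2^{-m}$ to this event. It gives mass at most $Ce^{m-m^2}$ to $\G\cap\{\mathsf Q\geq1\}$, and at most $e^{Cm^3}\nu(\G^c)$ to $\G^c$. By (\ref{conc}), for $p$ large,
\begin{equation}\label{tv1}
\tv{f_{\ts}-P_2}\leq e^{-m^2/2}.
\end{equation}

The densities of $P_1$ and $P_2$ with respect to $P_0(\cdot\vert\G)$ are bounded above and below by constants, and $s_0$ is uniform under $P_0(\cdot\vert\G)$. With (\ref{W}), this gives $P_1(W^2)+P_2(W^2)\leq C/p$, and shows that $s_0$ has variance at least $c$ under $P_2$. Since $U=\ms s_0+W$, (\ref{tv1}) yields $\Var_{\ts}(U)\geq c_0$. This completes the proof of Part (1).

Next, since $|h_bW|\leq2$, the Kullback--Leibler divergence satisfies
\[
\mathsf{KL}(P_1\vert P_2)=\log P_1(e^{h_bW})-h_bP_1(W)\leq P_1\big(e^{h_bW}-1-h_bW\big)\leq\frac{Ch_b^2}p .
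\]
By Pinsker's inequality, (\ref{hb}) and (\ref{tv1}),
\begin{equation}\label{tv2}
\tv{f_{\ts}^{\otimes n}-P_1^{\otimes n}}\leq CRc_\ast+ne^{-m^2/2}\leq\frac\eta3+o(1),
\end{equation}
once $c_\ast$ is chosen small enough in terms of $\lambda$ and $\eta$.

We now show that $P_1^{\otimes n}$ can be simulated without knowing $b$. Suppose that a circuit receives the key and $J=np$ independent uniform elements of $\mathcal S$. Give it also $J$ independent draws from $\nu(\cdot\vert s=(1,\ldots,1))$. These are independent of the key and of the mode, and so form an auxiliary string. By computing wire values and flipping blocks, the circuit produces $J$ independent draws from $P_0$. It keeps each draw $x$ with probability $\mathbf 1_\G(x)e^{\Xi(x)-3}$. The average of this probability is bounded below, so with probability $1-o(1)$ at least $n$ draws are kept. The first $n$ of them have distribution $P_1^{\otimes n}$. The circuit has size polynomial in $k$.

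Finally, let $\hat h$ be a procedure of size at most $p^\alpha$, and let $\hat b$ be the index of the value among $h_1,\ldots,h_R$ that is closest to $\hat h(\theta_0,Z)$. When $Z$ is simulated as above, $\hat b$ is computed by a circuit of polynomial size from the input of Lemma \ref{lem:hidden}. Its distribution is then the same in all modes, up to $o(1)$, and so $\PP(\hat b=b)\leq1/R+o(1)$. This $o(1)$ is uniform in $n$ and $\hat h$, since for each $k$ a circuit may use the worst choice of $p$, $n$ and $\hat h$. By (\ref{tv2}), with the true data,
\[
\PP(\hat b=b)\leq\frac1R+\frac\eta3+o(1)\leq\eta
\]
for $p$ large. If $|\hat h-h_b|\leq\epsilon/5$, then $\hat b=b$ by (\ref{hb}). Part (2) follows with $c_\eta=c_\ast/5$. \hfill$\square$

\subsection{Proof of Theorems \ref{thm:eff} and \ref{thm:pos}}\label{sec:proof:eff}
\subsubsection{On the information matrices}
Let $H=-\PE[\nabla^2\log q_{\ts}]$ and $V=\Cov(\nabla\log q_{\ts})$ be the curvature and the variance of the score of the pseudo-likelihood, for one observation. The bound on $V$ below uses the conditional centering argument of \cite{chatterjee07}.

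\begin{lemma}\label{lem:info}
For $\ts\in\Theta_\lambda$ and $u\in\rset^d\setminus\{0\}$,
\[
H(u)\geq\frac{c\,\|u\|_2^2}{\min(p,\|u\|_0)},\qquad V(u)\leq CH(u),\qquad cH(u)\leq I(u)\leq Cp\,H(u).
\]
\end{lemma}
\begin{proof}
Write $\theta=\ts$. For a function $\Phi$ on $\{-1,1\}^p$, let $\partial_i\Phi$ be half the difference between its values at $x_i=1$ and at $x_i=-1$. Put $t_i=\tanh(\theta_i+\sum_j\theta_{ij}x_j)$ and $\xi_i=x_i-t_i$. Since $t_i$ is the conditional mean of $x_i$,
\begin{equation}\label{ibp}
\PE[\xi_i\Phi]=\PE[(1-t_i^2)\,\partial_i\Phi].
\end{equation}
We also have $c\leq1-t_i^2\leq1$ and $|\partial_it_j|\leq|\theta_{ij}|$. For $z\in\rset^p$, (\ref{ibp}) gives $\PE\ps{z}{\xi}^2\leq(1+\lambda)\|z\|_2^2$ and $\Cov(\ps{z}{x},\ps{z}{\xi})\geq c\|z\|_2^2$. By the Cauchy--Schwarz inequality, $\Var\ps{z}{x}\geq c\|z\|_2^2$.

Write $\ps{u}{T(x)}=\ps{b}{x}+\frac12\ps{x}{Ax}$, with $A$ symmetric and zero on the diagonal. Let $g=b+Ax$, so that $g_i=\partial_i\ps{u}{T}$, and let $\gamma=\PE\|g\|_2^2$. Then
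\[
H(u)=\sum_i\PE[(1-t_i^2)g_i^2]\in[c\gamma,\gamma],\qquad V(u)=\PE[\Psi^2],\quad\text{where }\Psi=\sum_i\xi_ig_i .
\]
By the first paragraph, $\gamma\geq\sum_i\Var(g_i)\geq c\|A\|_{\mathsf F}^2$. Moreover $b=\PE g-A\,\PE x$, and $\|A\,\PE x\|_2^2\leq\min(p,\|u\|_0)\|A\|_{\mathsf F}^2$. This gives the first inequality.

By (\ref{ibp}), $V(u)=\sum_i\PE[(1-t_i^2)g_i\,\partial_i\Psi]$. The product rule $\partial_i(\Phi\Phi')=\Phi\,\partial_i\Phi'+\Phi'\partial_i\Phi-2x_i\,\partial_i\Phi\,\partial_i\Phi'$ gives
\[
|\partial_i\Psi|\leq|g_i|+|(A\xi)_i|+\sum_j|\theta_{ij}||g_j|+2\sum_j|\theta_{ij}||A_{ij}| .
\]
Summed over $i$, the mean squares of these four terms are at most $\gamma$, $(1+\lambda)\|A\|_{\mathsf F}^2$, $\lambda^2\gamma$ and $4\lambda^2\|A\|_{\mathsf F}^2$. Hence $V(u)\leq C\gamma\leq CH(u)$.

By (\ref{ibp}) again, $\Cov(\ps{u}{T},\Psi)=H(u)$, so $I(u)\geq H(u)^2/V(u)\geq cH(u)$. Finally, $\ps{u}{T}$ differs by a constant from $\frac12\ps{x-\PE x}{g+\PE g}$, and $\|x-\PE x\|_2^2\leq4p$. Hence $I(u)\leq4p\gamma\leq CpH(u)$.
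\end{proof}

We shall use the following consequences, in the order of symmetric matrices:
\begin{equation}\label{sandwich}
H,\,I\succeq(c/p)\,\mathrm{Id},\qquad I\preceq p^2\,\mathrm{Id},\qquad H^{-1}VH^{-1}\preceq CH^{-1}\preceq Cp\,I^{-1}.
\end{equation}

\subsubsection{On the quadratic expansion}
Let $\ell_\theta$ stand for either $\log f_\theta$ or $\log q_\theta$, and let $K$ stand for $I$ or $H$ accordingly. Put $\mathcal L_n(\theta)=n^{-1}\sum_l\ell_\theta(Z_l)$ and $S=\nabla\mathcal L_n(\ts)$. Then $\PE S=0$, and $n\Cov(S)$ equals $I$ or $V$. In both cases $\ell_\theta$ is concave in $\theta$, and its partial derivatives of orders one to three are bounded by an absolute constant. The next lemma is a crude Bernstein--von Mises theorem, proved in the usual way.

\begin{lemma}\label{lem:lan}
Let $a\geq30$ and $\ts\in\Theta_\lambda$. For $p$ large, the following statements hold outside an event of probability $Cp^4e^{-cp}$.
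\begin{enumerate}
\item We have $\|S\|_\infty\leq\sqrt{p/n}$. The maximizer $\hat\theta$ of $\mathcal L_n$ satisfies
\[
\|\hat\theta-\ts\|_1\leq p^4/\sqrt n,\qquad\|\hat\theta-\ts-K^{-1}S\|_2\leq Cp^{10}/n .
\]
\item For the Laplace prior, the distribution proportional to $e^{n\mathcal L_n}\Pi$ is within $o(1)$ in total variation of $\mathbf N(\ts+K^{-1}S,K^{-1}/n)$, uniformly in $\ts$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Hoeffding's inequality, outside an event of the stated probability, all entries of $S$ and of $\nabla^2\mathcal L_n(\ts)+K$ are at most $\sqrt{p/n}$ in absolute value. Let $r=p^4/\sqrt n$. For $\|u\|_1\leq r$, Taylor's formula gives
\begin{gather}
n\big[\mathcal L_n(\ts+u)-\mathcal L_n(\ts)\big]=n\ps{S}{u}-\tfrac n2K(u)+O(p^{12}/\sqrt n),\label{taylor}\\
\|\nabla\mathcal L_n(\ts+u)-S+Ku\|_\infty\leq Cp^8/n .\label{taylor2}
\end{gather}
The remainder in (\ref{taylor}) is $o(1)$. If $\|u\|_1=r$, then $n\ps{S}{u}\leq p^{9/2}$, and $nK(u)\geq cnr^2/p^3=cp^5$ by (\ref{sandwich}). So the left-hand side of (\ref{taylor}) is at most $-cp^5$ when $\|u\|_1=r$, and by concavity whenever $\|u\|_1\geq r$. The maximizer therefore lies inside the ball, and is a critical point. Now (\ref{taylor2}) and (\ref{sandwich}) give Part (1).

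For Part (2), the integral of $e^{n[\mathcal L_n-\mathcal L_n(\ts)]}$ against $\Pi$ is at most $e^{-cp^5}$ outside the ball. It is at least $c\,\Pi(\|\theta-\ts\|_1\leq1/n)\geq e^{-Cp^2\log p}$ inside. The normal distribution also gives mass $o(1)$ to the outside of the ball, since its mean squared $\ell^1$-distance to $\ts$ is at most $Cp^7/n$. Inside the ball the logarithm of the prior density varies by $o(1)$. By (\ref{taylor}), the two densities are then proportional up to a factor $1+o(1)$.
\end{proof}

\subsubsection{Proof of the upper bounds}
By (\ref{sandwich}), $\ps{v}{I^{-1}v}/n\geq\|v\|_2^2/(p^2n)$, and $p^{10}/n=o(1/(p\sqrt n))$. The estimators are bounded, and the exceptional event of Lemma \ref{lem:lan} has exponentially small probability. So in computing $\kappa$ we may replace $\hat\theta-\ts$ by $K^{-1}S$, at the cost of changing $\sqrt\kappa$ by $o(1)$. The covariance of $\sqrt nK^{-1}S$ is $I^{-1}$ for the likelihood, and $H^{-1}VH^{-1}\preceq CpI^{-1}$ for the pseudo-likelihood. This proves Parts (1) and (2) of Theorem \ref{thm:eff}.

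Under the normal approximation of $\check\Pi_n$, and after averaging over $Z$, the second moment of $\ps{v}{\theta-\ts}$ is $\ps{v}{(H^{-1}VH^{-1}+H^{-1})v}/n$. Chebyshev's inequality and (\ref{sandwich}) give Part (1) of Theorem \ref{thm:pos}.

Now let $\lambda<1$, and put $\tilde\theta=\hat\theta_{\rm PL}$. On the event of Lemma \ref{lem:lan}, $\tilde\theta$ has width at most $(1+\lambda)/2$. Dobrushin's condition then holds, and the single-site Gibbs sampler for $f_{\tilde\theta}$ is within $\delta$ of equilibrium after $Cp\log(p/\delta)$ steps (\cite{bd97}). Run $n^2$ independent chains with $\delta=2^{-p}$, and let $\tilde T$ and $\tilde I$ be the empirical mean and covariance of $T$ over their final states. With $\bar T=n^{-1}\sum_lT(Z_l)$, set
\[
\hat\theta=\tilde\theta+\tilde I^{-1}(\bar T-\tilde T),
\]
truncated to $[-2\lambda,2\lambda]^d$ (and $\hat\theta=\tilde\theta$ if $\tilde I$ is singular). Let $S=\bar T-\PE T$ be the score of the likelihood. Outside an event of exponentially small probability, the Monte Carlo errors are at most $C\sqrt p/n$ in each entry. Since $\|\tilde\theta-\ts\|_1\leq p^4/\sqrt n$, the entries of $\tilde I-I$ are at most $Cp^4/\sqrt n$, and
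\[
\|\bar T-\tilde T-S+\tilde I(\tilde\theta-\ts)\|_\infty\leq Cp^8/n .
\]
Hence $\|\tilde I-I\|_{\mathsf F}\leq Cp^6/\sqrt n$ and $\tilde I\succeq(c/p)\,\mathrm{Id}$. It follows that $\|\hat\theta-\ts-I^{-1}S\|_2\leq Cp^{10}/n$. As above, this gives Part (3) of Theorem \ref{thm:eff}.

The same bounds show that $\mathbf N(\hat\theta,\tilde I^{-1}/n)$ is within $Cp^{11}/\sqrt n=o(1)$ in total variation of $\mathbf N(\ts+I^{-1}S,I^{-1}/n)$. By Lemma \ref{lem:lan}, a draw from the first distribution proves Part (2) of Theorem \ref{thm:pos}. \hfill$\square$

\subsubsection{Proof of the lower bound}
The next lemma transfers Theorem \ref{thm:main} to the full model, for any $a>0$. Call the first $\bar p$ spins \emph{active}. From now on, $w$ has its active fields equal to $1/\bar p$ and its other coordinates equal to zero, and $U=\ps{w}{T}$ is the mean active spin.

\begin{lemma}\label{lem:transfer}
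Assume H\ref{H1}, and let $\lambda>1$, $a>0$ and $\eta\in(0,1)$. There is a constant $c'_\eta>0$, depending only on $\lambda$ and $\eta$, such that the following holds for every estimator $\hat\theta$ of polynomial size and all large $p$. There is a $\ts\in\Theta_\lambda$ that involves only the active spins, has maximum degree at most $\Delta_0$, and has all its active fields at least $1/(2\bar p)$ in absolute value, such that the set $\mathsf B$ in (\ref{def:B}), with $v=Iw$, satisfies $\PP_{\ts}(\hat\theta\in\mathsf B)\leq\eta$. Moreover $\ps{v}{I^{-1}v}\leq1$.
\end{lemma}
\begin{proof}
We have $v=\Cov_{\ts}(T,U)$ and $\ps{v}{I^{-1}v}=\ps{v}{w}=\Var_{\ts}(U)\leq1$. Apply Theorem \ref{thm:main} to the active spins, with $\eta/2$ in place of $\eta$. Since $\bar p$ grows like a power of $p$, we can take $\alpha$ so large that $n$ and the size of the procedure $\hat h$ below are at most $\bar p^\alpha$. Extend $\theta_0$ and $\ts$ by zeros. The inactive spins are then independent and uniform, and a procedure can generate them itself.

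Let $\hat v$ be the empirical covariance of $T$ and $U$ over the data, and put
\[
\hat h=\frac{\ps{\hat v}{\hat\theta-\theta_0}}{\ps{\hat v}{w}},\qquad\text{so that}\qquad\hat h-h_\star=\frac{\ps{\hat v}{\hat\theta-\ts}}{\ps{\hat v}{w}} .
\]
By Hoeffding's inequality, $\|\hat v-v\|_\infty\leq\bar p^{1/4}/\sqrt n$ with probability $1-o(1)$. In that case $\ps{\hat v}{w}\geq c_0/2$. If also $\hat\theta\in\mathsf B$, then $|\ps{\hat v}{\hat\theta-\ts}|\leq2c'_\eta\sqrt{\bar p/n}$ for $p$ large. With $c'_\eta=c_0c_{\eta/2}/4$, we obtain $|\hat h-h_\star|\leq c_{\eta/2}\sqrt{\bar p/n}$. Hence the average of $\PP_{\ts}(\hat\theta\in\mathsf B)$ over the distribution of $\ts$ is at most $\eta/2+o(1)$, and some $\ts$ does at least as well as the average.
\end{proof}

To prove Part (4) of Theorem \ref{thm:eff}, take $\eta=1/2$, and note that $\bar p=p$. We may suppose that $\kappa=\kappa(\hat\theta)\leq p$. By (\ref{sandwich}),
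\[
\PE\|\hat\theta-\ts\|_1^2\leq d\,\kappa\operatorname{Tr}(I^{-1})/n\leq Cp^6/n\to0 .
\]
Chebyshev's inequality then gives
\[
\frac12\leq\PP_{\ts}(\hat\theta\notin\mathsf B)\leq o(1)+\frac{\kappa}{(c'_{1/2})^2\,p},
\]
which is the claim. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:bayes}}\label{sec:proof:bayes}
Apply Lemma \ref{lem:transfer} to a draw $\hat\theta$ from $Q(\cdot\vert Z)$. This gives $\ts$ and $v=Iw$ with $\PE[Q(\mathsf B\vert Z)]\leq\eta$. It remains to show that $\PE[\Pi_n(\mathsf B\vert Z)]\to1$. Let $\mathcal R(\theta)=\prod_lf_\theta(Z_l)/f_{\ts}(Z_l)$ be the likelihood ratio, and recall that $n\geq\bar p^{30}$.

\emph{The normalizing constant.} We have $\log\mathcal R(\theta)\geq-2n\|\theta-\ts\|_1$, so
\[
\int\mathcal R\,\rmd\Pi\geq e^{-2}\,\Pi(\|\theta-\ts\|_1\leq1/n).
\]
Under H\ref{H2} the right-hand side is at least $e^{-C\bar p\log p}$, because $\|\ts\|_0\leq(\Delta_0+1)\bar p$. Under the Laplace prior, where $\bar p=p$, it is at least $e^{-Cp^2\log p}$.

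\emph{The dimension.} Under H\ref{H2}, $\Pi(\|\theta\|_0>\bar p^2)\leq e^{-c\bar p^2\log p}$. Since $\PE[\mathcal R(\theta)]=1$, Fubini's theorem gives $\PE[\Pi_n(\|\theta\|_0>\bar p^2\vert Z)]\to0$. Under the Laplace prior this set is empty.

\emph{Contraction.} With probability $1-o(1)$, the score $S=\bar T-\PE T$ satisfies $\|S\|_\infty\leq\sqrt{\bar p/n}$. Let $r=\bar p^5/\sqrt n$, and let $u$ satisfy $\|u\|_0\leq2\bar p^2$ and $\|u\|_1=r$. By Lemma \ref{lem:info}, $I(u)\geq c\|u\|_1^2/\|u\|_0^2\geq cr^2/\bar p^4$. Therefore
\[
\log\mathcal R(\ts+u)\leq n\ps{S}{u}-\tfrac n2I(u)+Cnr^3\leq\bar p^{11/2}-c\bar p^6+C\leq-\tfrac c2\,\bar p^6 .
\]
By concavity along rays, the same bound holds when $\|u\|_0\leq2\bar p^2$ and $\|u\|_1\geq r$. With the two previous steps, this shows that
\begin{equation}\label{contract}
\PE\big[\Pi_n(\|\theta-\ts\|_1>r\,\vert Z)\big]\to0 .
\end{equation}

\emph{The direction $v$.} Let $\mathcal A$ be the set of $\theta$ whose active fields are all non-zero. Since $r<1/(2\bar p)$, the ball $\|\theta-\ts\|_1\leq r$ is contained in $\mathcal A$. Put $\bar U=\ps{w}{\bar T}$ and $D(\theta)=n(\bar U-\PE_\theta U)$. Condition the posterior distribution on a support that contains the active fields, and on the projection of $\theta$ orthogonal to $w$. What remains is a distribution on a line $\{\theta'+tw\}$, with a density $e^{\phi(t)}$ that vanishes at infinity. The function $\phi$ is Lipschitz, and $|\phi'-D|\leq\rho$ almost everywhere. The function $D$ is bounded, with derivative $-n\Var_\theta(U)\geq-n$ along the line. Integration by parts gives
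\[
\int D\,\phi'e^\phi\,\rmd t=-\int D'e^\phi\,\rmd t\leq n .
\]
Hence $\int D^2e^\phi\leq n+\rho\int|D|e^\phi$, and so $\int D^2e^\phi\leq2n+\rho^2$. After averaging over the conditioning,
\begin{equation}\label{score}
\int_{\mathcal A}(\bar U-\PE_\theta U)^2\,\Pi_n(\rmd\theta\vert Z)\leq C/n .
\end{equation}
We also have $\PE(\bar U-\PE_{\ts}U)^2\leq1/n$. Finally, the gradient of $\theta\mapsto\PE_\theta U$ at $\ts$ is $v$. So for $\|\theta-\ts\|_1\leq r$,
\[
|\ps{v}{\theta-\ts}|\leq|\PE_\theta U-\bar U|+|\bar U-\PE_{\ts}U|+Cr^2,\qquad r^2\leq1/\sqrt n .
\]
By (\ref{contract}), (\ref{score}) and Chebyshev's inequality, $\PE[\Pi_n(\mathsf B^c\vert Z)]\leq o(1)+C/((c'_\eta)^2\bar p)\to0$.

For $p$ large we therefore have $\PE\tv{Q(\cdot\vert Z)-\Pi_n(\cdot\vert Z)}\geq1-2\eta$. Since $\eta$ is arbitrary, the last statement of the theorem follows. \hfill$\square$

\end{document}
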